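\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Rg}{\mathcal{R}_{\gamma}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}

\title{A short proof of microlocal inversion for a restricted ray transform on symmetric $m$-tensor fields in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
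\maketitle

\begin{abstract}
A theorem of Krishnan and Mishra recovers the solenoidal part of a symmetric tensor field, up to a smooth term and a singular error term, from its integrals over the lines meeting a curve. We give a short proof within the classical pseudodifferential calculus, in which the singular error term is zero. We also show that the pointwise genericity condition used in both proofs is necessary, which corrects a definition in the original statement.
\end{abstract}

\section{Introduction}

Fix $n\ge2$ and $m\ge1$. Write $S^m$ for the complex symmetric $m$-tensors on $\R^n$, with their Hermitian product, and $\omega^m$ for the $m$-th tensor power of a vector $\omega$. Given a curve $\gamma:J\to\R^n$, the restricted ray transform of $f\in C_c^\infty(\R^n;S^m)$ is
\[
\Rg f(t,\omega)=\int_\R\langle f(\gamma(t)+s\omega),\omega^m\rangle\D s,\qquad (t,\omega)\in J\times\Sph^{n-1}.
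\]
Its normal operator is $\Nc=\Rg^*\Rg$, the adjoint being taken for the measure $\mathrm{d}t\D\omega$. If $d$ is the symmetrized derivative and $v$ is a compactly supported $(m-1)$-tensor field, then $\Rg dv=0$ by the fundamental theorem of calculus. One therefore asks for the solenoidal part $f^s$ of $f$; see \cite{Sh}.

Inversion formulas for $f^s$ under conditions of Kirillov--Tuy type are due to Vertgeim \cite{V} and, for $n=3$, to Denisjuk \cite{De}. On the microlocal side, Greenleaf and Uhlmann \cite{GrU} constructed relative parametrices for restricted ray transforms of functions, using the paired Lagrangian classes $I^{p,l}$ \cite{GuU} and the composition calculus of \cite{AU}. Lines through a curve were studied further in \cite{Lan,FLU} for functions and in \cite{Ra} for vector fields in $\R^3$. Krishnan and Mishra \cite{KM} treated all $n$ and $m$. For fields with suitably restricted wavefront set they obtained
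\begin{equation}\label{KM}
\Bc\Rg^*\Rg f=f^s+\Ac f+\text{a smooth field},\qquad \Bc\in I^{0,1}(\Delta,\Lambda),\quad \Ac\in I^{-1/2}(\Lambda),
\end{equation}
where $\Lambda$ is a Lagrangian attached to the hyperplanes tangent to $\gamma$. Their proof analyzes the fold and blowdown singularities of the canonical relation, applies stationary phase in $n+2$ variables, and iterates in both indices of the $I^{p,l}$ calculus. The later results for the transverse and mixed ray transforms \cite{KMS,Th} take the same route.

The proof given here needs none of these steps. The theorem concerns fields whose singular covectors $(x,\xi)$ have the hyperplane $x+\xi^\perp$ transversal to $\gamma$. We cut off to such covectors by an operator $Q$ and apply $\Nc Q$ to a plane wave. A substitution in one variable shows that $\Nc Q$ is a classical pseudodifferential operator, and gives its principal symbol. Adding a term that vanishes on solenoidal fields makes this operator elliptic, and its ordinary microlocal parametrix satisfies \eqref{KM} with $\Ac=0$.

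The ingredients have precedents. The pseudodifferential nature of the normal operator away from tangent hyperplanes is part of the description in \cite{GrU,FLU}, and the principal symbol is, up to normalization, the one found in \cite{KM}. Katsevich \cite{K1,K2} treated cone beam reconstruction operators in $\R^3$ directly as pseudodifferential operators with singular symbols. Completing a normal operator to an elliptic one is a device of Stefanov and Uhlmann \cite{SU1}, \cite[\S3]{SU2}; see also \cite{SSU,HK}. Our contribution is to show that these ideas suffice for the theorem, with an elementary proof of the one analytic fact required.

In \S\ref{s:prelim} we recall the standard tools and state the theorem. Its proof occupies \S\S\ref{s:symbol}--\ref{s:inversion}. The proof does not use \S\ref{s:examples}, where we show that the formulation is sharp.

\section{Preliminaries and statement of the main result}\label{s:prelim}

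Throughout, $\gamma$ is smooth and $J$ is a bounded open interval, a circle, or a finite disjoint union of these. Let $B$ be an open ball and put $X=B\setminus\overline{\gamma(J)}$. Thus $X=B$ when the curve lies outside the ball. We write $u\equiv w$ if $u-w$ is smooth on $X$.

\subsection{Pseudodifferential operators and $I^{p,l}$ classes}

We use the usual calculus of matrix pseudodifferential operators on $X$ \cite[\S18.1]{H}, and in particular the following two facts. Here $\WF'(P)$ is the microsupport of $P$.
\begin{enumerate}
\item[(P1)] $\WF(Pu)\subset\WF'(P)\cap\WF(u)$. A point of $\WF(u)$ at which $P$ is elliptic belongs to $\WF(Pu)$.
\item[(P2)] Let $E$ be properly supported and classical of order $r$, with principal symbol invertible on a closed conic set $K$. For each open conic $U\supset K$ there is a properly supported classical $\Bc$ of order $-r$ with $\WF'(\Bc)\subset U$ and $\WF'(\Bc E-\mathrm{Id})\cap K=\emptyset$.
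\end{enumerate}

The solenoidal part of a compactly supported distributional field $f$ comes from the decomposition \cite[\S2.6]{Sh}
\begin{equation}\label{decomp}
f=f^s+dv,\qquad d^*f^s=0.
\end{equation}
Let $j_\xi:S^m\to S^{m-1}$ be contraction with $\xi\neq0$. Its kernel is $S^m(\xi^\perp)$, the space of symmetric $m$-tensors on $\xi^\perp$. The symbol of $d$ is $\I j_\xi^*$. If tensors are regarded as homogeneous polynomials, then $j_\xi^*$ is multiplication by a nonzero linear form, so it is injective. Hence $d^*d$ is elliptic, and $d^*dv=d^*f$ gives
\begin{equation}\label{WFv}
\WF(v)\subset\WF(f).
\end{equation}

Let $\Delta$ be the diagonal of $T^*X\setminus0$, and let
\[
\Lambda=\Big\{\big(\gamma(t)+r\omega,\ \xi;\ \gamma(t)+r'\omega,\ \tfrac{r}{r'}\xi\big):\ \omega\cdot\xi=\gamma'(t)\cdot\xi=0,\ \xi\ne0\Big\},
\]
where $\omega\in\Sph^{n-1}$ and both base points lie in $X$. To identify our result with \eqref{KM}, we need only the inclusion $I^{p+l}(\Delta\setminus\Lambda)\subset I^{p,l}(\Delta,\Lambda)$, which is part of the definition of these classes \cite{GuU}. It says that a pseudodifferential operator of order $p+l$ whose microsupport avoids $\Delta\cap\Lambda$ belongs to $I^{p,l}(\Delta,\Lambda)$.

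\subsection{Statement of the main result}

\begin{definition}
A hyperplane is \emph{transversal} to $\gamma$ if it is nowhere tangent to $\gamma$ and contains no end of $\gamma$. The ends are the limit points of $\gamma(t)$ as $t$ leaves every compact subset of $J$, taken in projective space if $\gamma$ is unbounded. For an arc they are its two endpoints.
\end{definition}

\begin{definition}[\cite{De,KM}]
Let $L=\binom{n+m-2}{m}=\dim S^m(\xi^\perp)$. Vectors $w_1,\dots,w_L\in\xi^\perp$ are \emph{generic} if $w_1^m,\dots,w_L^m$ form a basis of $S^m(\xi^\perp)$.
\end{definition}

Define the following conic subsets of $T^*X\setminus0$:
\begin{align*}
\Omega&=\{(x,\xi): x+\xi^\perp\text{ is transversal to }\gamma\},\\
\Xi&=\{(x,\xi):\text{some $L$ of the directions from $x$ to }(x+\xi^\perp)\cap\gamma\text{ are generic}\},\\
\Xi_\Delta&=\Xi\cap\Omega .
\end{align*}
For a closed conic set $K$, let $\Ec'_K(B)$ consist of the distributional symmetric $m$-tensor fields with compact support in $B$ and wavefront set in $K$.

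\begin{theorem}\label{main}
Let $K\subset\Xi_\Delta$ be a closed conic subset of $T^*B\setminus0$. There is a properly supported classical pseudodifferential operator $\Bc$ of order $1$ on $X$, with $\WF'(\Bc)\subset\Omega$, such that
\[
\Bc\Rg^*\Rg f-f^s\in C^\infty(X)\qquad\text{for all }f\in\Ec'_K(B).
\]
In particular $\Bc\in I^{0,1}(\Delta,\Lambda)$, and \eqref{KM} holds with $\Ac=0$ on $X$, which contains the base projection of $K$.
\end{theorem}

\begin{remark}\label{compare}
We compare this with the main theorem of \cite{KM}.
\begin{enumerate}
\item That theorem also assumes that $K$ lies in a set $\Xi_0\subset\Xi_\Delta$ whose closure involves only nondegenerate tangencies. It further assumes that $\gamma$ is regular and simple, meets almost all hyperplanes a bounded number of times, and satisfies the Kirillov--Tuy condition (recalled in \S\ref{s:torus}). We need none of this. In particular, a closed ball is covered by enlarging $B$.
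\item Excluding base points on $\gamma$ and hyperplanes through its ends is tacit in \cite{KM}. The computations there take $x\neq\gamma(t)$ and apply stationary phase at interior points of $J$. At the excluded covectors the principal symbol \eqref{A0} is undefined or discontinuous.
\item The printed definition of $\Xi$ in \cite{KM} asks for $L$ directions of which any $n-1$ are independent. Genericity is what the proof there uses, in the last step of its ellipticity argument. The two conditions plainly agree for $m=1$ or $n=2$. They also agree for $n=3$, since a nonzero binary form of degree $m$ vanishes on at most $m$ lines. In general they differ. We show in \S\ref{s:examples} that \eqref{KM} fails at every covector of $\Omega\setminus\Xi$, and that the printed definition admits such covectors. So Theorem~\ref{main} covers every $K\subset\Omega$ for which the conclusion is true.
\end{enumerate}
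\end{remark}

\section{The symbol of the operator $\Rg^*\Rg$}\label{s:symbol}

For $x\in X$, $t\in J$ and $F\in S^m$ put
\[
\theta=\theta(x,t)=\frac{x-\gamma(t)}{|x-\gamma(t)|},\qquad
M(x,t)F=\frac{2\langle F,\theta^m\rangle\,\theta^m}{|x-\gamma(t)|^{n-1}} .
\]
In the pairing $(\Rg f,\Rg g)_{L^2}$, write out the line integral defining $\Rg g$ and substitute $x=\gamma(t)+r\omega$. As $r$ ranges over $\R$, these polar coordinates cover $\R^n$ twice, and we get
\begin{equation}\label{N}
\Nc f(x)=\int_J\int_\R M(x,t)f(x+s\theta)\D s\D t .
\end{equation}
All $x$-derivatives of $\theta$ and $M$ are bounded for $t\in J$ and $x$ in a compact subset of $X$. Hence $\Nc$ maps $C_c^\infty(\R^n)$ continuously to $C^\infty(X)$. Being symmetric, it also extends continuously to a map $\Ec'(X)\to\mathcal D'(X)$, and $\Nc d=0$ there.

For $|\nu|=1$ let $\vp(x,\nu,t)=\theta(x,t)\cdot\nu$. This vanishes exactly when $\gamma(t)\in x+\nu^\perp$, and then
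\begin{equation}\label{phit}
\partial_t\vp=-\frac{\gamma'(t)\cdot\nu}{|x-\gamma(t)|}.
\end{equation}
Thus $(x_0,\nu_0)\in\Omega$ means that $\vp(x_0,\nu_0,\cdot)$ has only simple zeros and is bounded away from $0$ outside a compact subset of $J$. The zeros are then finite in number. Since $\vp$ is continuous in $(x,\nu)$ uniformly in $t$, the implicit function theorem gives the following.
\begin{itemize}
\item[$(*)$] For $(x,\nu)$ near $(x_0,\nu_0)\in\Omega$ and $\tau$ near $0$, the solutions of $\vp(x,\nu,t)=\tau$ are simple, stay in a compact subset of $J$, and are given by finitely many smooth functions $t_j(x,\nu,\tau)$.
\end{itemize}
In particular $\Omega$ is open, and
\begin{equation}\label{A0}
A_0(x,\xi)F=4\pi\sum_{t:\ \gamma(t)\in x+\xi^\perp}
\frac{\langle F,\theta(x,t)^m\rangle\,\theta(x,t)^m}{|x-\gamma(t)|^{n-2}\,|\gamma'(t)\cdot\xi|}
\end{equation}
defines a smooth matrix function on $\Omega$, homogeneous of degree $-1$ in $\xi$.

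\begin{proposition}\label{symbol}
Let $q\in C^\infty(X\times\R^n)$ be scalar, supported in $\Omega$, homogeneous of degree $0$ for $|\xi|\ge1$, and zero for $x$ outside a compact subset of $X$. Then $\Nc q(x,D)$ is a classical pseudodifferential operator of order $-1$ on $X$ with principal symbol $qA_0$, extended by zero outside $\Omega$.
\end{proposition}

\begin{proof}
By \eqref{N} and Fubini's theorem, $\Nc q(x,D)=a(x,D)$, where $a$ is the smooth function
\[
a(x,\xi)=\int_J\int_\R e^{\I s\theta\cdot\xi}\,q(x+s\theta,\xi)\,M(x,t)\D s\D t .
\]
Write $\xi=\nu/\ve$ with $|\nu|=1$ and $0<\ve\le1$. It suffices to show that $\ve^{-1}a(x,\nu/\ve)$ extends smoothly to $\ve=0$ with value $(qA_0)(x,\nu)$. Indeed, Taylor's formula in $\ve$ then gives the classical expansion together with its symbol estimates. We have
\begin{equation}\label{ah}
a(x,\nu/\ve)=\int_J h(x,\nu,t,\vp/\ve)\D t,\qquad
h(x,\nu,t,u)=M(x,t)\int_\R e^{\I su}q(x+s\theta,\nu)\D s .
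\end{equation}
The last integrand has bounded support in $s$. So $h$ and its derivatives decrease rapidly in $u$, locally uniformly in $(x,\nu,t)$, and uniformly in $t\in J$ if no $t$-derivative is taken. By Fourier inversion,
\begin{equation}\label{inth}
\int_\R h(x,\nu,t,u)\D u=2\pi\,q(x,\nu)M(x,t).
\end{equation}

We work near a fixed $(x_0,\nu_0)$. Take a small $\eta>0$ and $\beta\in C_c^\infty(-\eta,\eta)$ equal to $1$ near $0$, and insert $1=\beta(\vp)+(1-\beta(\vp))$ into the first integral in \eqref{ah}. In the second part $|\vp/\ve|\ge c/\ve$ for some $c>0$. That part and all its derivatives in $(x,\nu,\ve)$ therefore vanish to infinite order at $\ve=0$. For the first part there are two cases.

\emph{Case 1: $(x_0,\nu_0)\notin\Omega$.} Membership in $\Omega$ depends only on the hyperplane, so $(y,\nu_0)\notin\supp q$ for every $y\in x_0+\nu_0^\perp$. Hence $|(y-x_0)\cdot\nu|+|\nu-\nu_0|$ has a positive lower bound on the compact set $\{(y,\nu)\in\supp q:|\nu|=1\}$. For $y=x+s\theta$ this quantity is at most $|x-x_0|+|s||\vp|+|\nu-\nu_0|$, and only bounded $s$ occur. So if $\eta$ is small and $(x,\nu)$ is near $(x_0,\nu_0)$, then $h=0$ wherever $|\vp|<\eta$. The first part vanishes, as does $q(x,\nu)$.

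\emph{Case 2: $(x_0,\nu_0)\in\Omega$.} For small $\eta$, property $(*)$ allows the substitution $\vp=\ve u$, which gives
\[
\frac1\ve\int_J\beta(\vp)\,h(x,\nu,t,\vp/\ve)\D t
=\sum_j\int_\R\beta(\ve u)\,h\big(x,\nu,t_j(x,\nu,\ve u),u\big)\,\big|(\partial_\tau t_j)(x,\nu,\ve u)\big|\D u .
\]
The right side is smooth up to $\ve=0$, because the rapid decrease of $h$ absorbs the powers of $u$ produced by differentiation. By \eqref{phit} and \eqref{inth}, its value at $\ve=0$ is $(qA_0)(x,\nu)$.
\end{proof}

\begin{corollary}\label{N0}
For each closed conic $K\subset\Omega$ there is a properly supported classical operator $\Nc_0$ of order $-1$, with principal symbol $A_0$ near $K$, such that $\Nc_0g\equiv\Nc g$ whenever $g\in\Ec'(X)$ and $\WF(g)\subset K$.
\end{corollary}

\begin{proof}
Choose a smooth $q$ supported in $\Omega$ which, for $|\xi|\ge1$, is homogeneous of degree $0$ and equals $1$ near $K$. Put $Q=q(x,D)$. Take locally finite families $\psi_k,\chi_k\in C_c^\infty(X)$ with $\sum\psi_k=1$ and $\chi_k=1$ near $\supp\psi_k$. Proposition~\ref{symbol} applies to each $\Nc\chi_kQ$, so
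\[
\Nc_0=\sum_k\chi_k(\Nc\chi_kQ)\psi_k
\]
is properly supported and classical, with principal symbol $qA_0$. For $g$ as stated, only finitely many $\psi_kg$ are nonzero, and $\chi_kQ\psi_kg-\psi_kg\in C_c^\infty(X)$ by (P1). Using also the pseudolocality of $\Nc\chi_kQ$, we get $\Nc_0g\equiv\sum\Nc\chi_kQ\psi_kg\equiv\sum\Nc\psi_kg=\Nc g$.
\end{proof}

\section{Ellipticity of the completed symbol}\label{s:elliptic}

\begin{proposition}\label{elliptic}
The matrix $E_0=A_0(x,\xi)+|\xi|^{-3}j_\xi^*j_\xi$ is positive definite for $(x,\xi)\in\Xi_\Delta$.
\end{proposition}

\begin{proof}
Let $\theta_i$ be the directions occurring in \eqref{A0}. There are constants $c_i>0$ such that
\[
\langle E_0F,F\rangle=\sum_ic_i|\langle F,\theta_i^m\rangle|^2+|\xi|^{-3}|j_\xi F|^2 .
\]
If this vanishes, then $F$ lies in $S^m(\xi^\perp)$ and is orthogonal to all the $\theta_i^m$. These span $S^m(\xi^\perp)$, so $F=0$.
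\end{proof}

\section{Microlocal inversion}\label{s:inversion}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\Nc_0$ from Corollary~\ref{N0} and a properly supported classical scalar operator $G$ with principal symbol $|\xi|^{-3}$. The operator
\[
E=\Nc_0+Gdd^*
\]
has order $-1$ and principal symbol $E_0$ near $K$. By Proposition~\ref{elliptic} and (P2), there is a properly supported classical $\Bc$ of order $1$ with $\WF'(\Bc)\subset\Omega$ and $\WF'(\Bc E-\mathrm{Id})\cap K=\emptyset$.

Let $f\in\Ec'_K(B)$, and write $f=f^s+dv$ as in \eqref{decomp}. The singular support of $f$ is a compact subset of $X$. Choose $\chi\in C_c^\infty(X)$ equal to $1$ near it, and set
\[
g=\chi f-d(\chi v)\in\Ec'(X).
\]
By \eqref{WFv}, $\WF(g)\subset K$ and $g\equiv f^s$. In particular $d^*g\equiv0$. Since $\Nc d=0$, it follows that
\[
Eg\equiv\Nc_0g\equiv\Nc g=\Nc(\chi f)\equiv\Nc f .
\]
Therefore $\Bc\Nc f\equiv\Bc Eg\equiv g\equiv f^s$.

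Finally, the hyperplane of any covector occurring in $\Lambda$ is tangent to $\gamma$. So $\WF'(\Bc)$ avoids $\Delta\cap\Lambda$, and $\Bc\in I^{0,1}(\Delta,\Lambda)$.
\end{proof}

\section{Sharpness and an example}\label{s:examples}

Here we prove the assertions of Remark~\ref{compare}(3), and explain why $\Bc$ has to be chosen after $K$.

\subsection{Necessity of genericity}

We use two more facts from \cite{GuU}. An operator $\Bc\in I^{0,1}(\Delta,\Lambda)$ has wavefront relation in $\Delta\cup\Lambda$. On $\Delta\setminus\Lambda$ it is microlocally a pseudodifferential operator of order $1$, with symbol $b$, say. For $(x,\nu)\in\Omega$ with $|\nu|=1$, put
\[
\mu(x,\nu)=\limsup_{\lambda\to\infty}\lambda^{-1}\|b(x,\lambda\nu)\|<\infty .
\]

\begin{proposition}\label{necessary}
Let $\Bc\in I^{0,1}(\Delta,\Lambda)$ be properly supported, let $\Ac\in I^{-1/2}(\Lambda)$, and let $(x,\nu)\in\Omega$ with $|\nu|=1$. Suppose that \eqref{KM} holds near $x$ for all $f\in\Ec'(X)$ with wavefront set in the ray through $(x,\nu)$. Then
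\begin{equation}\label{lower}
|F|\le\mu(x,\nu)\,|A_0(x,\nu)F|\qquad\text{for all }F\in S^m(\nu^\perp).
\end{equation}
In particular $(x,\nu)\in\Xi$.
\end{proposition}

\begin{proof}
Take a scalar $u\in\Ec'(X)$ whose wavefront set is exactly this ray \cite[Theorem 8.1.4]{H}, and put $f=uF$. Take $\Nc_0$ from Corollary~\ref{N0} for the ray. The ray does not occur in $\Lambda$, so $\Ac f\equiv0$ and $\Bc\Nc f\equiv b(x,D)\Nc_0f$. By \eqref{decomp} and the ellipticity of $d^*d$, the map $f\mapsto f^s$ is, modulo smooth terms, a pseudodifferential operator whose principal symbol is the orthogonal projection onto $\ker j_\xi$. Hence
\[
\langle f^s+\Ac f-\Bc\Nc f,F\rangle\equiv Tu,
\]
where $T$ is a scalar pseudodifferential operator of order $0$ whose symbol at $(x,\lambda\nu)$ is
\[
|F|^2-\lambda^{-1}\langle b(x,\lambda\nu)A_0(x,\nu)F,F\rangle+O(\lambda^{-1}).
\]
If \eqref{lower} fails for $F$, this is bounded away from zero for large $\lambda$. Then $T$ is elliptic at $(x,\nu)$, so $Tu$ is not smooth near $x$, contrary to \eqref{KM}.

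If $(x,\nu)\notin\Xi$, some nonzero $F\in S^m(\nu^\perp)$ is orthogonal to every $\theta^m$ in \eqref{A0}. Then $A_0(x,\nu)F=0$, which violates \eqref{lower}.
\end{proof}

\begin{remark}
In Theorem~\ref{main}, as in the statement in \cite{KM}, the operators may depend on $K$. For $n\ge3$ this cannot be avoided as $K$ approaches a tangency. Let $(x,\nu)\in\Xi_\Delta$ tend to a covector over $X$ whose hyperplane misses the ends of $\gamma$ and is tangent at a single point, where $\gamma''\cdot\nu\ne0$. There $\Delta$ and $\Lambda$ meet cleanly in codimension one. Near such an intersection, the principal symbol on $\Delta$ of an element of $I^{p,l}$ is $O(|\xi|^{p+l}\delta^{l-1/2})$, where $\delta$ is the distance to $\Delta\cap\Lambda$ in the cosphere bundle \cite{GuU}. So $\mu(x,\nu)\to0$ for a fixed $\Bc\in I^{0,1}$.

On the other hand, all terms of \eqref{A0} stay bounded, except possibly two that come from merging parameters $t_\pm$. By Taylor's formula $|\gamma'(t_\pm)\cdot\nu|\ge c|t_+-t_-|$. Since $L\ge2$, there is a unit $F\in S^m(\nu^\perp)$ orthogonal to $\theta(x,t_+)^m$. Then $\langle F,\theta(x,t_-)^m\rangle=O(|t_+-t_-|)$, so $A_0(x,\nu)F$ stays bounded. Thus \eqref{lower} eventually fails.
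\end{remark}

\subsection{An example with $n=4$ and $m=2$}\label{s:torus}

The Kirillov--Tuy condition of \cite{KM} asks that almost every hyperplane $H$ meeting $B$ contain points $z_1,\dots,z_L$ of $\gamma$ such that the vectors $x-z_i$ are generic for almost every $x\in H\cap B$. In the present case $L=6$. Consider
\[
\gamma(t)=(\cos3t,\ \sin3t,\ \cos4t,\ \sin4t),\qquad t\in\R/2\pi\mathbb Z .
\]
This curve is regular and simple, and meets each hyperplane at most eight times. We check the Kirillov--Tuy condition for a small ball $B$ about the origin.

For $|\nu|=1$ the function $\gamma(t)\cdot\nu$ is nonzero and orthogonal to all trigonometric polynomials of degree at most $2$. It therefore changes sign at least six times, since otherwise one of these polynomials would have the same sign changes (the Sturm--Hurwitz argument). Sign changes persist under small perturbations. By compactness of $\Sph^3$, every hyperplane $H$ meeting a sufficiently small $B$ contains six points $z_1,\dots,z_6$ of $\gamma$.

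The general position theorem \cite[Ch.~III, \S1]{ACGH} concerns an irreducible curve in $\mathbb{CP}^r$ contained in no hyperplane. It states that every hyperplane outside a proper algebraic subset meets the curve in points any $r$ of which are independent. It applies to the Zariski closure of $\gamma$. So for almost every real $H$, no four of the $z_i$ are coplanar.

For such an $H$, the determinant of the six tensors $(x-z_i)^2$ is a polynomial in $x\in H$, and it suffices to find one point where it is nonzero. Take $x$ in the plane $\Pi$ through $z_1,z_2,z_3$, off the three lines joining these points and off the plane through $z_4,z_5,z_6$. A quadratic form on $H-x$ vanishing at all the $x-z_i$ vanishes on three distinct lines of $\Pi-x$, hence on that plane. So it is a product $\ell\ell'$ of linear forms with $\ker\ell=\Pi-x$. Then $\ell'$ vanishes on the independent vectors $x-z_4$, $x-z_5$, $x-z_6$, and the form is zero. This proves the Kirillov--Tuy condition.

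Now consider the covector $(0,e_2)$. Its hyperplane $x_2=0$ meets $\gamma$ transversally, exactly at the points
\[
\gamma(k\pi/3)=(-1)^k\big(1,\ 0,\ \cos(k\pi/3),\ \sin(k\pi/3)\big),\qquad k=0,\dots,5 .
\]
Any three of these vectors are independent, because three points of a circle are never collinear. So a small closed conic neighborhood $K=\Xi_0$ of $(0,e_2)$ satisfies the hypotheses of \cite{KM} under the printed definition of $\Xi$. However, $x_1^2-x_3^2-x_4^2$ vanishes on all six vectors, so they are not generic. (In particular, the equivalence of the two conditions asserted in \cite{KM} for $n=4$, $m=2$ does not hold.) By Proposition~\ref{necessary}, \eqref{KM} fails for this $K$. The set $\Xi$ must therefore be defined by genericity.

\end{document}
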